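\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\title{The order of growth in the Erd\H{o}s--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\bm k=(k_1,\dots,k_s)$, let $F(n;\bm k)$ be the largest number of $s$-edge-colourings, with no $K_{k_c}$ in colour $c$ for any $c$, that an $n$-vertex graph can have. It is known that $F(n;\bm k)=2^{Qn^2/2+o(n^2)}$, where $Q$ is the value of a finite optimisation problem. Pikhurko and Staden proposed that this finite problem governs $F(n;\bm k)$ precisely. They proved this under a hypothesis on its solutions which fails already for two colours. We prove the following for every $\bm k$.
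\begin{itemize}
\item[(i)] We have $F(n;\bm k)=\Theta(\lambda^n2^{Qn^2/2})$, where $\lambda\geq1$ is read off from the solutions of the finite problem.
\item[(ii)] A complete multipartite extremal graph is a blow-up of an optimal solution, apart from a bounded number of vertices. Almost all of its valid colourings follow a valid colour pattern on every edge.
\end{itemize}
We show that $\lambda=1$ whenever $s\leq3$. Statements (i) and (ii) hold for every family of forbidden coloured cliques that has a finite Ramsey number, and in this generality $\lambda$ can exceed $1$.
\end{abstract}

\section{Introduction}

Let $s\geq2$ and let $\bm k=(k_1,\dots,k_s)$ be a sequence of integers, each at least $3$. A \emph{colouring} of a graph $G$ is a map $\chi:E(G)\to[s]$. It is \emph{valid} if there is no $c\in[s]$ for which $\chi^{-1}(c)$ contains $K_{k_c}$. Let $F(G;\bm k)$ count the valid colourings of $G$, and put
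\[
F(n;\bm k):=\max\{F(G;\bm k):v(G)=n\}.
\]
Graphs attaining the maximum are \emph{extremal}. The question of determining this function goes back to Erd\H{o}s and Rothschild~\cite{E74}, whose original case $\bm k=(3,3)$ was settled by Yuster~\cite{Y}. Some cases that have been solved for large $n$ are listed below. Here $(k;s)$ is the constant sequence of length $s$, and $T_r(n)$ is the $r$-partite Tur\'an graph, which has $t_r(n)$ edges.

\begin{center}
\begin{tabular}{l|l|l}
$\bm k$ & result & reference\\ \hline
$(k;2)$, $(k;3)$ & $T_{k-1}(n)$ is extremal & \cite{ABKS}\\
$(3;4)$, $(4;4)$ & $T_4(n)$, respectively $T_9(n)$, is extremal & \cite{PY}\\
$(3;6)$, $(3;7)$ & $T_8(n)$ is extremal & \cite{Bo,PS2}\\
$(k+1,k)$ & $F(n;\bm k)=\Theta(2^{t_{k-1}(n)})$ & \cite{PS2}
\end{tabular}
\end{center}

The general theory rests on a finite problem. A \emph{pattern} on a finite set $I$ is a map $\phi:\binom I2\to2^{[s]}$. It is \emph{valid} if the graph $\{ij:c\in\phi(ij)\}$ is $K_{k_c}$-free for each $c$. Logarithms are binary, and $\log^+m:=\log\max\{m,1\}$. For $\bm x\in\mathbb R^I$ let
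\[
q(\phi,\bm x):=2\sum_{ij\in\binom I2}x_ix_j\log^+|\phi(ij)|.
\]
Let $\Delta^r$ be the set of probability vectors in $\mathbb R^r$ with positive entries.

\medskip\noindent\textbf{Problem $Q^*$.} \emph{Find the maximum $Q(\bm k)$ of $q(\phi,\ba)$ over all $r$, all $\ba\in\Delta^r$, and all valid patterns $\phi$ on $[r]$ in which every set $\phi(ij)$ has at least two elements.}
\medskip

By Ramsey's theorem only finitely many $r$ are relevant. The maximum is unchanged if smaller sets are allowed. We call $(\phi,\ba)$ an \emph{optimal solution} if $\phi$ is a valid pattern on $[r]$ with non-empty sets, $\ba\in\Delta^r$ and $q(\phi,\ba)=Q(\bm k)$. So the solutions of Problem $Q^*$ are the optimal solutions with no set of size one.

Pikhurko, Staden and Yilma~\cite{PSY} showed that for every $n$ some extremal graph is complete multipartite, and that
\begin{equation}\label{eq:psy}
F(n;\bm k)=2^{Q(\bm k)n^2/2+o(n^2)}.
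\end{equation}
Pikhurko and Staden~\cite{PS1,PS2} set out to remove the error term, guided by the meta-conjecture that a solution of Problem $Q^*$ is all one needs in order to solve the Erd\H{o}s--Rothschild problem. Their results require a hypothesis. Suppose that a new vertex $v$ is added to a solution $(\phi,\ba)$ of Problem $Q^*$ so that the pattern stays valid and $\sum_i\alpha_i\log^+|\phi(vi)|=Q(\bm k)$. The sequence $\bm k$ has the \emph{extension property} if there is always some $j$ with $|\phi(vj)|\leq1$ and $\phi(vi)=\phi(ji)$ for all $i\neq j$. It has the \emph{strong extension property} if moreover $\phi(vj)=\emptyset$. The first property gives a stability theorem~\cite{PS1}, and the second gives an exact result~\cite{PS2}. Gupta, Pehova, Powierski and Staden~\cite{GPPS} extended this theory to other forbidden colourings of cliques, under analogous hypotheses.

These hypotheses are real restrictions. The strong extension property fails for $(k,\ell)$ with $k>\ell$, and extremal graphs for $(k+1,k)$ have a part of bounded size~\cite{PS2}. For $(3;5)$ there is a continuum of optimal weightings~\cite{Bo}. For most $\bm k$ neither property has been verified. In this paper we dispense with both.

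\subsection{A general exact result}

It can happen that the vertices of one part of a graph have several equally good ways to behave, and can choose between them independently. The next definition measures this.

\begin{definition}[Bundles, $\lambda$]\label{def:bundle}
A \emph{bundle} with \emph{weighting} $\ba\in\Delta^r$ consists of disjoint non-empty finite sets $T_1,\dots,T_r$, whose elements are called \emph{types}, and a pattern $\phi$ on $T:=\bigcup_iT_i$ which is empty inside each $T_i$, such that the following hold.
\begin{itemize}
\item[(B1)] For every \emph{transversal} $(x_1,\dots,x_r)\in T_1\times\dots\times T_r$, the pattern $ij\mapsto\phi(x_ix_j)$ together with $\ba$ is an optimal solution.
\item[(B2)] For distinct $x,x'\in T_i$ there is $y\in T\setminus T_i$ with $\phi(xy)\neq\phi(x'y)$.
\end{itemize}
Its \emph{rate} is $\prod_i|T_i|^{\alpha_i}$. Let $\lambda(\bm k)$ be the largest rate of a bundle.
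\end{definition}

Lemma~\ref{lem:bundle} shows that there are finitely many bundles, and that the largest rate is attained by one whose transversals solve Problem $Q^*$. So $\lambda(\bm k)$ is determined by the list of these solutions. In particular,
\begin{equation}\label{eq:crit}
\parbox{0.85\textwidth}{$\lambda(\bm k)>1$ if and only if Problem $Q^*$ has two distinct solutions, with the same weighting, which agree on all pairs avoiding some one vertex.}
\end{equation}
Our main result replaces the factor $2^{o(n^2)}$ in~\eqref{eq:psy} by a bounded one.

\begin{theorem}[Order of growth]\label{thm:order}
For every $\bm k$ we have
\[
F(n;\bm k)=\Theta\big(\lambda(\bm k)^n\,2^{Q(\bm k)n^2/2}\big)\qquad\text{as }n\to\infty.
\]
\end{theorem}

To our knowledge, not even an error term $O(n)$ in~\eqref{eq:psy} was known for general $\bm k$.

We also describe the graphs and their colourings. A colouring $\chi$ of $G$ is \emph{$B$-perfect} if $V(G)$ can be split into at most $B$ independent sets, with a valid pattern $\psi$ on these sets, so that $\chi(e)\in\psi(CC')$ for every edge $e$ between $C$ and $C'$. Such colourings are automatically valid.

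\begin{theorem}[Structure]\label{thm:structure}
For every $\bm k$ and $\eps>0$ there is $B$ such that the following hold for every complete multipartite graph $G$ on $n\geq B$ vertices with $F(G;\bm k)\geq\eps F(n;\bm k)$.
\begin{itemize}
\item[(i)] There are an optimal solution $(\phi,\ba)$, with $\ba\in\Delta^r$, and parts $V_1,\dots,V_r$ of $G$ such that $\big||V_i|-\alpha_in\big|\leq B$ for all $i$. The other parts contain at most $B$ vertices in total.
\item[(ii)] All but at most $\eps F(G;\bm k)$ valid colourings of $G$ are $B$-perfect.
\end{itemize}
\end{theorem}

Thus, for every $\bm k$, the solutions of the finite problem determine the part sizes up to a bounded error, and counting perfect colourings determines $F(n;\bm k)$ up to a factor $1+o(1)$. In this sense the meta-conjecture holds unconditionally. If there are only finitely many optimal solutions, then (i) leaves boundedly many candidates for each $n$, and Corollary~\ref{cor:formula} gives an explicit asymptotic formula for each of them.

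For comparison, under the strong extension property \cite{PS2} has $\eps n$ in place of $B$ in (i) and no further parts. It also shows that in that case every extremal graph is complete multipartite. We do not solve Problem $Q^*$ itself, and we do not determine the bounded factor in Theorem~\ref{thm:order} in general.

\subsection{The value of $\lambda$}

\begin{theorem}\label{thm:lambda}
We have $\lambda(\bm k)=1$ if $\bm k$ has the extension property, or if $s\leq3$. Moreover, for $s\leq3$,
\[
Q(\bm k)=\max_\mu\sum_{x,y}\mu(x)\mu(y)\log^+d_H(x,y),
\]
where $\mu$ ranges over the probability distributions on $\prod_c[k_c-1]$ and $d_H$ is the Hamming distance.
\end{theorem}

For two colours $Q(k,\ell)=1-\frac1{\ell-1}$ when $k\geq\ell$, since every solution is a clique carrying both colours. So $F(n;k,\ell)=\Theta(2^{t_{\ell-1}(n)})$ for all $k\geq\ell\geq3$. This was known for $k-\ell\leq1$.

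Our proofs apply in the setting of~\cite{GPPS}. Let $\cX$ be a family of $s$-edge-coloured complete graphs, each on at least three vertices. We call $\cX$ \emph{Ramsey} if for some $R$ every colouring of $K_R$ contains a member of $\cX$. Now a colouring is valid if it contains no member of $\cX$. A pattern is valid if no member of $\cX$ can be obtained by taking a set of vertices and choosing one colour from $\phi(ij)$ for each of its pairs. All other definitions carry over.

\begin{theorem}\label{thm:general}
Theorems~\ref{thm:order} and~\ref{thm:structure} hold with any Ramsey family $\cX$ in place of $\bm k$. There is a Ramsey family with $\lambda(\cX)=2^{1/3}$.
\end{theorem}

\subsection{Organisation of the paper}

The proof has two main new ideas. First, two optimal solutions with the same weighting cannot differ on just one pair. This bounds the number of ways in which the vertices of a large part can behave, and it takes the place of the extension property. Second, we never analyse the edges between parts of size $o(n)$ directly. Instead we shrink the large parts until they are comparable with the next largest one, at the cost of a bounded factor. Since there are boundedly many parts, this step is used boundedly many times.

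Section~\ref{sec:bundles} contains the basic facts on bundles and the lower bound in Theorem~\ref{thm:order}. Section~\ref{sec:large} treats the parts of linear size. There we use the regularity count of~\cite{ABKS,PSY} and the removal of deficient vertices and pairs from~\cite{PY,PS2}. Section~\ref{sec:small} treats the remaining parts and proves Theorems~\ref{thm:order} and~\ref{thm:structure}. Section~\ref{sec:lambda} concerns the value of $\lambda$, and Section~\ref{sec:conclude} contains concluding remarks.

\section{Bundles and generic colourings}\label{sec:bundles}

Until the end of Section~\ref{sec:small} we fix a Ramsey family $\cX$ and the integer $R$, and we omit $\cX$ from the notation. We may assume that its members, the \emph{forbidden cliques}, have at most $R$ vertices. A complete multipartite graph with a valid colouring has fewer than $R$ parts. Note that $Q\geq\frac12\log s>0$. Put
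\[
\Lambda(n):=\lambda^n2^{Qn^2/2}.
\]

\subsection{Tools}

The first lemma is from~\cite{PSY}; see also~\cite{BHS}. We recall the argument, which works for any $\cX$.

\begin{lemma}\label{lem:symm}
For every $n$, some extremal graph is complete multipartite.
\end{lemma}

\begin{proof}
Call two vertices twins if they have the same neighbourhood. Take an extremal $G$ with the fewest twin classes. Suppose that two classes $A,B$ have no edges between them. For a valid colouring $\chi$ of $G-A-B$, let $a_\chi$ and $b_\chi$ count its valid extensions to one vertex of $A$ and of $B$ respectively. A clique has at most one vertex in $A\cup B$, so by H\"older's inequality
\[
F(G)=\sum_\chi a_\chi^{|A|}b_\chi^{|B|}\leq\max\Big\{\sum_\chi a_\chi^{|A|+|B|},\ \sum_\chi b_\chi^{|A|+|B|}\Big\}.
\]
So replacing one of the two classes by twins of the other gives an extremal graph with fewer classes, a contradiction.
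\end{proof}

We use two standard results on regularity (see~\cite{KS}). Write $e_c(A,B)$ for the number of edges of colour $c$ between $A$ and $B$.

\begin{lemma}[Regularity]\label{lem:reg}
For every $\eps>0$ there is $L$ such that every colouring of a complete multipartite graph with $n\geq L$ vertices and fewer than $R$ parts has at most $L$ disjoint \emph{clusters} with the following properties. They have equal size $m$, each lies in a part, and they cover all but $\eps n$ vertices. All but $\eps(n/m)^2$ pairs $A,B$ of clusters are \emph{regular}, meaning that
\[
\big|e_c(A',B')-e_c(A,B)|A'||B'|/m^2\big|\leq\eps m^2\quad\text{for all }c\in[s],\ A'\subseteq A,\ B'\subseteq B.
\]
\end{lemma}

\begin{lemma}[Counting]\label{lem:count}
Let $A_1,\dots,A_h$ be disjoint sets of size at most $m$. Let colours $c_{ij}$ and reals $p_{ij}\in[0,1]$ satisfy $|e_{c_{ij}}(A,B)-p_{ij}|A||B||\leq\eta m^2$ for all $i<j$, $A\subseteq A_i$ and $B\subseteq A_j$. Then the number of tuples in $A_1\times\dots\times A_h$ in which each pair $ij$ has colour $c_{ij}$ is $\prod p_{ij}\prod|A_i|\pm h^2\eta m^h$.
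\end{lemma}

A forbidden clique uses a given pair with only one colour. Hence
\begin{equation}\label{eq:union}
\text{if two valid patterns differ on one pair only, then their union is valid.}
\end{equation}
Put $q_i(\phi,\ba):=\sum_{j\neq i}\alpha_j\log^+|\phi(ij)|$ and $D_\phi(\bm x):=Q(\sum_ix_i)^2-q(\phi,\bm x)$. Parts (i) and (ii) below are as in~\cite{PSY,PS1}.

\begin{lemma}\label{lem:opt}
Let $\phi$ be a valid pattern on any finite set.
\begin{itemize}
\item[(i)] $D_\phi(\bm x)\geq0$ whenever $\bm x\geq0$.
\item[(ii)] If $\ba$ is a probability vector with $q(\phi,\ba)=Q$, then $q_i(\phi,\ba)\leq Q$ for all $i$, with equality if $\alpha_i>0$.
\item[(iii)] If $(\phi,\ba)$ is an optimal solution, then $D_\phi$ is positive semidefinite and $\ba\in\ker D_\phi$.
\item[(iv)] Two optimal solutions with the same weighting cannot differ on exactly one pair.
\end{itemize}
\end{lemma}

\begin{proof}
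(i) If $|\phi(ij)|\leq1$, then $q$ is affine along $\bm e_i-\bm e_j$. So one of $i,j$ can take the weight of the other without decreasing $q$. Repeating this leads to a feasible point of Problem $Q^*$.

(ii) The derivative of $q$ at $\ba$ in the direction $\bm e_i-\ba$ is $2(q_i-Q)$, so $q_i\leq Q$. Also $\sum_i\alpha_iq_i=Q$.

(iii) By (ii), the gradient of $D_\phi$ vanishes at $\ba$. So $\eps^2D_\phi(\bm x)=D_\phi(\ba+\eps\bm x)\geq0$ for any $\bm x$ and small $\eps$.

(iv) Their union would be valid by~\eqref{eq:union}, and would have value greater than $Q$.
\end{proof}

\subsection{Bundles}

For a bundle we write $\tau_i:=|T_i|$. Its pattern $\phi$ is valid, because every clique in it lies in a transversal.

\begin{lemma}\label{lem:bundle}
\begin{itemize}
\item[(i)] In a bundle, $|\phi(xy)|$ takes a single value $d_{ij}$ for $x\in T_i$, $y\in T_j$.
\item[(ii)] If $x,x'\in T_i$ are distinct, then every transversal contains some $y\notin T_i$ with $\phi(xy)\neq\phi(x'y)$. In particular $\tau_i\leq2^{sR}$.
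\item[(iii)] The largest rate is attained, by a bundle with $d_{ij}\geq2$ for all $i\neq j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Change the $i$-th entry of a transversal. By Lemma~\ref{lem:opt}(ii), $q_j=Q$ both before and after the change. So the size of the set on the pair $ij$ stays the same.

(ii) Suppose that $x$ and $x'$ agree on some transversal, and let $y\in T_j$ with $j\neq i$. Put $y$ in position $j$, and put $x$ or $x'$ in position $i$. The two optimal solutions so obtained can differ only on $ij$. Hence $\phi(xy)=\phi(x'y)$ by Lemma~\ref{lem:opt}(iv). As $y$ was arbitrary, $x=x'$.

(iii) By (ii) there are finitely many pairs $(T,\phi)$ up to isomorphism. Fix one. By (i), all its transversals have the same form $D$. Its weightings lie in the polytope of probability vectors in $\ker D$. The linear function $\sum_i\alpha_i\log\tau_i$ is maximised at a vertex $\ba$ of this polytope. Let $I$ be the support of $\ba$. If $d_{ij}=1$ with $i,j\in I$, then $D(\bm e_i-\bm e_j)=0$, and so $\ba$ is not a vertex. Hence $d_{ij}\geq2$ on $I$.

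It remains to check that the sets $T_i$ with $i\in I$ satisfy (B2). Suppose that $x,x'\in T_i$, with $i\in I$, agree on every $T_j$ with $j\in I$. Let $z\in T_l$ with $l\notin I$. Take a transversal of $I$ through $x$ together with $z$, and also the same set with $x'$ in place of $x$. These two patterns can differ only on $il$. Both have $q_l=Q$, because $\ba\in\ker D$. By~\eqref{eq:union} and Lemma~\ref{lem:opt}(ii), $\phi(xz)=\phi(x'z)$. Hence $x=x'$.
\end{proof}

This also proves~\eqref{eq:crit}. Every positive probability vector in $\ker D$ is a weighting of the bundle.

An \emph{extension} of a bundle is a map $\sigma:T\to2^{[s]}$ such that $\phi$ stays valid when a new vertex is joined to each $x$ by $\sigma(x)$. By Lemma~\ref{lem:opt}(ii), for every weighting $\ba$ and every transversal,
\begin{equation}\label{eq:ext}
\sum_i\alpha_i\log^+|\sigma(x_i)|\leq Q.
\end{equation}
The extension is \emph{tight} for $\ba$ if equality holds for all transversals. In that case $\log^+|\sigma(x)|$ is constant on each $T_i$. An extension is \emph{even} if its values are non-empty and their size is constant on each $T_i$. We denote this size by $|\sigma(T_i)|$.

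\subsection{Frames}

\begin{definition}[Frames, generic colourings]
Let $V_1,\dots,V_r$ be some of the parts of a complete multipartite graph $G$, and let $S$ be the set of remaining vertices. A \emph{frame} on $V_1,\dots,V_r$ consists of a bundle, a partition of each $V_i$ into classes $U_x$ with $x\in T_i$, and an even extension $\phi_v$ for each $v\in S$. For $v\in U_y$ we put $\phi_v(x):=\phi(yx)$.

A colouring $\chi$ \emph{follows} the frame if $\chi(vu)\in\phi_v(x)$ whenever $x\in T_i$, $u\in U_x$ and $v\notin V_i$. It is \emph{$\delta$-generic} for the frame if in addition
\begin{equation}\label{eq:generic}
\big|\{u\in U_x:\chi(vu)=c_v\text{ for all }v\in W\}\big|=(1\pm\delta)\frac{|V_i|}{\tau_i\prod_{v\in W}|\phi_v(x)|}
\end{equation}
for all $x\in T_i$, all $W\subseteq V(G)\setminus V_i$ with $0\leq|W|\leq R$, and all choices of $c_v\in\phi_v(x)$.
\end{definition}

Let $\delta_0:=2^{-sR}/(4s)$. Two vertices $v,v'\in V_i$ \emph{agree} at $u$ if $\chi(vu)=\chi(v'u)$. We say that $\chi$ has \emph{multiplicity} $d\in[s]$ on $(V_i,V_j)$ if the largest proportion of $V_j$ at which two distinct vertices of $V_i$ agree is $(1\pm\delta_0)/d$. There is at most one such $d$.

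\begin{lemma}\label{lem:recover}
Suppose that $\chi$ is $\delta_0$-generic for a frame on $V_1,\dots,V_r$, and that $|V_i|>2^{sR}$ for all $i$. Then $\chi$ has multiplicity $d_{ij}$ on $(V_i,V_j)$. Moreover, $\chi$ determines the frame up to renaming the types.
\end{lemma}

\begin{proof}
By~\eqref{eq:generic}, distinct $v,v'\in V_i$ agree at a proportion
\[
\frac{1\pm\delta_0}{\tau_jd_{ij}^2}\sum_{y\in T_j}|\phi_v(y)\cap\phi_{v'}(y)|
\]
of $V_j$. This is never more than $(1+\delta_0)/d_{ij}$. If $v,v'$ lie in the same class, it is at least $(1-\delta_0)/d_{ij}$ for every $j$. If they do not, then by (B2) there is $j$ for which it is at most
\[
\frac{1+\delta_0}{d_{ij}}\Big(1-\frac1{\tau_jd_{ij}}\Big)<\frac{1-\delta_0}{d_{ij}}.
\]
So $\chi$ determines the numbers $d_{ij}$, and then the classes. Finally, $\phi_v(x)$ is the set of colours that occur between $v$ and $U_x$.
\end{proof}

\begin{lemma}\label{lem:lift}
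Let $\chi$ follow a frame, let $Y\subseteq V_1\cup\dots\cup V_r$, and let $\chi'$ be the restriction of $\chi$ to $G-Y$. Suppose that $\chi'$ is $\delta_0$-generic for the restricted frame, and that no $V_i\setminus Y$ is empty. Let $\mathcal C$ be a partition of $G-Y$ into independent sets such that the colours used by $\chi'$ between them form a valid pattern. Then the colours used by $\chi$ between the sets $U_x$ and the members of $\mathcal C$ inside $S$ also form a valid pattern.
\end{lemma}

\begin{proof}
Suppose that the latter pattern has a forbidden clique on $Z_1,\dots,Z_g\subseteq S$ and $U_{x_1},\dots,U_{x_h}$. For each $j$ and $l$, pick $z_{jl}\in Z_j$ such that $\phi_{z_{jl}}(x_l)$ contains the colour which this clique has between $Z_j$ and $U_{x_l}$. Using~\eqref{eq:generic} for $\chi'$, choose $u_l\in U_{x_l}\setminus Y$ for $l=1,\dots,h$ in turn, so that $u_l$ has the required colours to $z_{1l},\dots,z_{gl}$ and to $u_1,\dots,u_{l-1}$. Then the same forbidden clique appears in the pattern of $\mathcal C$, on $Z_1,\dots,Z_g$ and the sets containing $u_1,\dots,u_h$. This is a contradiction.
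\end{proof}

\begin{lemma}\label{lem:lower}
$F(n)=\Omega(\Lambda(n))$.
\end{lemma}

\begin{proof}
Take a bundle of rate $\lambda$. Let $G$ have $r$ parts, of sizes $m_i=\alpha_in+O(1)$. Since $\ba\in\ker D$, we have $D(\bm m)=D(\bm m-n\ba)=O(1)$. So the number of ways to choose the classes $U_x$, and then a colouring that follows the frame, is
\[
\prod_i\tau_i^{m_i}\prod_{i<j}d_{ij}^{m_im_j}=\Theta(\Lambda(n)).
\]
All these colourings are valid. In a uniformly random choice the types are independent, and so are the colours given the types. By Chernoff's bound the colouring is $\delta_0$-generic with probability $1-o(1)$. By Lemma~\ref{lem:recover}, each such colouring arises from at most $\prod_i\tau_i!$ choices.
\end{proof}

\section{The large parts}\label{sec:large}

We work with sequences of graphs, and suppress the index. A sequence of complete multipartite graphs $G$ with $n:=v(G)\to\infty$ is \emph{convergent} if
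\begin{itemize}
\item all its members have the same number $p<R$ of parts $V_1,\dots,V_p$;
\item each $|V_i|$ is constant or tends to infinity, and each $|V_i|/n$ has a limit.
\end{itemize}
The parts with a positive limit are \emph{large}. We number them $V_1,\dots,V_r$, write $\ba\in\Delta^r$ for the vector of their limits, and write $S$ for the union of the other parts. Every sequence with $n\to\infty$ and $F(G)>0$ has a convergent subsequence. Asymptotic notation refers to the sequence, and is uniform over the colourings being considered.

\subsection{Approximate structure}

For types $x,y$ in different sets $T_i$, let $p_c(xy):=1/|\phi(xy)|$ if $c\in\phi(xy)$, and $p_c(xy):=0$ otherwise.

\begin{lemma}\label{lem:approx}
For each $G$ in a convergent sequence, let $\cF$ be a family of valid colourings with $\log|\cF|\geq Qn^2/2-o(n^2)$. After passing to a subsequence, there are
\begin{itemize}
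\item a fixed bundle with weighting $\ba$, and constants $\beta_x>0$ with $\sum_{x\in T_i}\beta_x=\alpha_i$,
\item a function $\eta=o(1)$, and subfamilies $\cF'\subseteq\cF$ with $|\cF'|\geq|\cF|/n^{O(1)}$,
\end{itemize}
with the following property. For each $\chi\in\cF'$ there are disjoint sets $U_x\subseteq V_i$ $(x\in T_i)$ of sizes $(\beta_x\pm\eta)n$ such that
\begin{equation}\label{eq:cut}
\big|e_c(A,B)-p_c(xy)|A||B|\big|\leq\eta n^2
\end{equation}
for all $c$, all $x,y$ in different sets $T_i$, and all $A\subseteq U_x$, $B\subseteq U_y$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} to each $\chi\in\cF$ on the large parts, with $\eps\to0$ so slowly that there are at most $\log n$ clusters. For clusters $A,B$ in different parts, let $H(AB)$ be the entropy of their vector of colour densities. If the pair is regular, let $\psi(AB)$ be the set of colours of density at least $\eps^{1/R^2}$. For all other pairs let $\psi(AB):=\emptyset$. By Lemma~\ref{lem:count}, $\psi$ is a valid pattern.

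There are $2^{o(n^2)}$ choices for the clusters and the densities. Each is shared by at most $2^{\sum|A||B|H(AB)+o(n^2)}$ colourings. So after discarding at most half of $\cF$, every colouring satisfies
\[
\frac{Qn^2}2-o(n^2)\leq\sum|A||B|H(AB)\leq\sum|A||B|\log^+|\psi(AB)|+o(n^2)\leq\frac{Qn^2}2+o(n^2).
\]
Entropy is maximised only by the uniform distribution. Hence all but an $o(1)$ proportion of the pairs of clusters in different parts are regular and have densities within $o(1)$ of the uniform distribution on $\psi(AB)$.

Choose one cluster from each large part, uniformly at random. The restriction of $\psi$ to these $r$ clusters, weighted by $\ba$, has expected value $Q-o(1)$. Its value lies in a fixed finite set and is at most $Q$. So with probability $1-o(1)$ it is an optimal solution. By Markov's inequality we can therefore fix clusters $Z_i\subseteq V_i$ such that, for all $i\neq j$, all but an $o(1)$ proportion of the pairs of clusters $A\subseteq V_i$, $B\subseteq V_j$ are \emph{good}. By this we mean that replacing $Z_i,Z_j$ by $A,B$ in $(Z_1,\dots,Z_r)$ gives an optimal solution.

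Give a cluster $A\subseteq V_i$ the \emph{label} $(i,(\psi(AZ_l))_{l\neq i})$. There are boundedly many labels. Suppose that $A,A'$ have the same label and that $AB$ and $A'B$ are good. The two corresponding optimal solutions can differ only on $ij$. So by Lemma~\ref{lem:opt}(iv),
\begin{equation}\label{eq:label}
\psi(AB)=\psi(A'B).
\end{equation}

Record the number of vertices with each label, and the most frequent value of $\psi$ between each two labels. There are $n^{O(1)}$ possible records. Let $\cF'$ consist of the colourings with the most common one. Pass to a subsequence along which the recorded values are constant and the recorded sizes, divided by $n$, converge. Discard the labels whose limit is zero.

For two remaining labels in different parts, choose clusters $A,A'$ with the first label and $B,B'$ with the second, independently at random. By~\eqref{eq:label}, $\psi(AB)=\psi(A'B)=\psi(A'B')$ with probability $1-o(1)$. So $\psi$ takes its recorded value on all but an $o(1)$ proportion of these pairs. It follows that every transversal of labels carries the same pattern as some optimal transversal of clusters. Thus (B1) holds.

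To obtain (B2), merge any labels in the same part that have identical recorded values. Let $U_x$ be the union of the clusters with label $x$. Summing over pairs of clusters gives~\eqref{eq:cut}.
\end{proof}

\subsection{Exact structure}

For real $z\geq0$ let
\[
M(z):=\max\{F(j)/\Lambda(j):0\leq j\leq z\},
\]
where $F(0)=1$. Then $M$ is non-decreasing and $M\geq1$. Our eventual aim is to show that it is bounded.

\begin{lemma}\label{lem:exact}
Let $0<\delta\leq1/2$. For each $G$ in a convergent sequence, let $\cF$ be a family of valid colourings with $|\cF|\geq2^{-o(n)}M(n)\Lambda(n)$. Then the following hold for infinitely many members of the sequence.
\begin{itemize}
\item[(i)] Some $\chi\in\cF$ is $\delta$-generic for a frame on the large parts whose bundle has weighting $\ba$.
\item[(ii)] $M(n)\leq2^{\delta n}M(\delta n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:approx}, and fix the sets $U_x$ for each $\chi\in\cF'$. We may assume that $\eta\geq1/n$. Put $\gamma:=\eta^{1/(2R)}$. For any vertex $v$ and type $x$, let $\phi_v(x)$ be the set of colours that occur at least $\gamma n$ times between $v$ and $U_x$. It is empty if $v$ and $U_x$ lie in the same part, and non-empty otherwise.

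Each $\phi_v$ is an extension of the bundle. Indeed, a forbidden clique through the new vertex could be found in $\chi$, by applying~\eqref{eq:cut} and Lemma~\ref{lem:count} to the corresponding coloured neighbourhoods of $v$.

\begin{claim}\label{cl:unique}
Let $|W|\leq R$. Given the restriction of $\chi\in\cF'$ to $G-W$, there are only $2^{o(n)}$ possibilities for the sets $U_x$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\chi,\chi'\in\cF'$ agree on $G-W$, and let their sets be $U_x$ and $U'_x$. Write $x\sim x'$ if $|U_x\cap U'_{x'}|\geq\gamma n$. Every type is related to some type, in both directions. If $x\sim x'$ and $y\sim y'$ in different parts, then~\eqref{eq:cut} for the two colourings gives $\phi(xy)=\phi(x'y')$.

So if $x\sim x'$ and $x\sim x''$, then $\phi(x'y')=\phi(x''y')$ for all $y'$, and $x'=x''$ by (B2). By symmetry, $\sim$ is a bijection. Hence the two families of sets coincide up to relabelling and $o(n)$ vertices.
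\end{proof}

\begin{claim}\label{cl:clean}
At least half of the colourings in $\cF'$ have the following properties.
\begin{itemize}
\item[(a)] Every $\phi_v$ is tight for $\ba$.
\item[(b)] Let $x\in T_i$, let $W\subseteq V(G)\setminus V_i$ with $1\leq|W|\leq R$, and let $c_v\in\phi_v(x)$ for $v\in W$. Then the number of $u\in U_x$ with $\chi(vu)=c_v$ for all $v\in W$ is $(1\pm\delta/2)|U_x|/\prod_{v\in W}|\phi_v(x)|$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim]
We count the colourings for which (a) fails at $W=\{v\}$, or (b) fails at $W$. There are $n^{O(1)}$ choices of $W$, and at most $F(n-|W|)$ colourings of $G-W$. Next choose the sets $U_x$ and the maps $\phi_v$ for $v\in W$. Then choose the positions and colours of the $o(n)$ edges at $W$ that lie inside $W$, or end outside all $U_x$, or join $v\in W$ to some $U_x$ in a colour outside $\phi_v(x)$. By Claim~\ref{cl:unique}, these steps involve $2^{o(n)}$ choices.

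The remaining edges take colours from the sets $\phi_v(x)$. The logarithm of the number of ways to colour them is at most
\[
n\sum_{v\in W}\sum_{x\in T}\beta_x\log^+|\phi_v(x)|+o(n).
\]
The inner sum is an average, with positive coefficients, of the left side of~\eqref{eq:ext} over all transversals. So it is at most $Q$. There are finitely many extensions, so it is at most $Q-\kappa$ for some constant $\kappa>0$ if $\phi_v$ is not tight. By Chernoff's bound, after decreasing $\kappa$, at most a proportion $2^{-\kappa n}$ of these ways violate (b) at $W$.

Since $F(n-j)2^{Qjn}=O(M(n)\Lambda(n))$ for $j\leq R$, the total is at most $2^{-\kappa n+o(n)}M(n)\Lambda(n)$. This is less than $|\cF'|/2$.
\end{proof}

From now on we consider only colourings satisfying (a) and (b). For $x\in T_i$, let $U_x^*$ be the set of $v\in V_i$ with $\phi_v(y)=\phi(xy)$ for all $y\in T\setminus T_i$.

Fix $y$ and $c$, and let $A$ be the set of $v\in U_x$ for which $c$ lies in exactly one of $\phi_v(y)$ and $\phi(xy)$. Applying~\eqref{eq:cut} to $A$ and $U_y$ gives $\gamma n|A|\leq\eta n^2$. So $|A|=o(n)$, and therefore $|U_x^*\mathbin{\triangle}U_x|=o(n)$. In particular, (b) holds for the sets $U_x^*$, with $2\delta/3$ in place of $\delta/2$.

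\begin{claim}\label{cl:follow}
If $x\in T_i$, $u\in U_x^*$ and $v\notin V_i$, then $\chi(vu)\in\phi_v(x)$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $c:=\chi(vu)\notin\phi_v(x)$. The set $\phi_v(x)$ is non-empty and $\phi_v$ is tight. So adding $c$ to $\phi_v(x)$ violates~\eqref{eq:ext}, and hence creates a forbidden clique. This clique consists of the new vertex, $x$, and further types $y_1,\dots,y_h$, and it has colour $c$ between the first two. Using (b), choose $u_l\in U^*_{y_l}$ for $l=1,\dots,h$ in turn, with the required colours to $v,u,u_1,\dots,u_{l-1}$. This gives a forbidden clique in $\chi$, a contradiction.
\end{proof}

We now count these colourings. Take an integer $t=n-o(n)$ such that, for all of them, each $\bigcup_{x\in T_i}U_x^*$ has at least $\lfloor\alpha_it\rfloor$ vertices. Let $Y$ consist of the first $\lfloor\alpha_it\rfloor$ of these vertices for each $i$, in some fixed order. Put $n':=n-|Y|=o(n)$.

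The sets $U_x^*$ can be chosen in $2^{\rho n+o(n)}$ ways, where
\begin{equation}\label{eq:rho}
\rho:=\sum_i\sum_{x\in T_i}\beta_x\log\frac{\alpha_i}{\beta_x}\leq\sum_i\alpha_i\log\tau_i\leq\log\lambda.
\end{equation}
There are $2^{o(n)}$ choices for the maps $\phi_v$ of the other vertices, and at most $F(n')$ colourings of $G-Y$. By Claim~\ref{cl:follow}, the edges inside $Y$ can be coloured in at most $2^{Q|Y|^2/2}$ ways. By the same claim and (a), the edges from any other vertex to $Y$ can be coloured in at most $2^{Qt}$ ways. As $t\leq|Y|+r$, we obtain
\[
|\cF|\leq2^{\rho n+o(n)}\,2^{Q(n^2-n'^2)/2}F(n').
\]
Comparing this with the assumed lower bound on $|\cF|$ gives
\[
M(n)\leq2^{(\rho-\log\lambda+o(1))n}M(n').
\]
This proves (ii). Moreover $M(n')\leq M(n)$, so both inequalities in~\eqref{eq:rho} are equalities. Thus $\beta_x=\alpha_i/\tau_i$ for $x\in T_i$, and the bundle has rate $\lambda$.

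Suppose that some $v\in V_i$ lies in no $U_x^*$. Add $v$ to $T_i$ as a new type, using the sets $\phi_v(y)$. Since $\phi_v$ is tight and is empty on $T_i$, putting $v$ in position $i$ of a transversal leaves the value equal to $Q$. So we get a bundle of rate greater than $\lambda$, which is impossible.

Hence the sets $U_x^*$ partition the large parts. For $v\in S$ the extension $\phi_v$ is even, by (a). So we have a frame, and $\chi$ is $\delta$-generic for it by (b) and Claim~\ref{cl:follow}.
\end{proof}

\begin{corollary}\label{cor:large}
We have $M(n)=2^{o(n)}$. For every convergent sequence and every $\delta>0$, all but $2^{-\Omega(n)}\Lambda(n)$ valid colourings are $\delta$-generic for a frame on the large parts whose bundle has weighting $\ba$.
\end{corollary}

\begin{proof}
Let $0<\delta\leq1/2$, and suppose that $M(n)>2^{\delta n}M(\delta n)$ for infinitely many $n$. For such $n$, let $j\leq n$ attain the maximum in $M(n)$. Then $j>\delta n$, $F(j)=M(j)\Lambda(j)$ and $M(j)>2^{\delta j}M(\delta j)$. By Lemma~\ref{lem:symm} there is a convergent sequence of extremal graphs with these orders $j$. This contradicts Lemma~\ref{lem:exact}(ii).

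So $\log M(n)\leq\delta n+\log M(\delta n)$ for all large $n$. Iterating gives $\log M(n)\leq2\delta n+O(1)$, and the first statement follows.

If the second statement fails, then along a subsequence the exceptional colourings number at least $2^{-o(n)}\Lambda(n)=2^{-o(n)}M(n)\Lambda(n)$. This contradicts Lemma~\ref{lem:exact}(i).
\end{proof}

\section{The small parts}\label{sec:small}

Call a part of a convergent sequence \emph{unbounded} if its size tends to infinity.

\begin{proposition}\label{prop:main}
Every convergent sequence has a subsequence, and a constant $B$, such that $F(G)\leq B\Lambda(n)$ and all but $o(\Lambda(n))$ valid colourings $\chi$ have the following properties.
\begin{itemize}
\item[(P1)] $\chi$ is $B$-perfect.
\item[(P2)] There is an optimal solution $(\theta,\bb)$, indexed by the unbounded parts, such that $\big||V_i|-\beta_in\big|\leq B$ for each unbounded part, and $\chi$ has multiplicity $|\theta(ij)|$ on each pair $(V_i,V_j)$ of large parts.
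\end{itemize}
\end{proposition}

\begin{proof}
We use downward induction on the number $r$ of large parts. By Corollary~\ref{cor:large}, we need only consider colourings that are $(\delta_0/2)$-generic for a frame whose bundle has weighting $\ba$. There are finitely many bundles, so we fix one and pass to subsequences freely. Let $\mathcal G$ be the family of these valid colourings, each with a chosen frame. Put
\[
\bm m:=(|V_1|,\dots,|V_r|),\qquad a:=|S|,\qquad N:=n-a.
\]

Let $D$ be the form of the bundle, and let $\bm y$ be the orthogonal projection of $\bm m$ onto $\ker D$. Since $\bm m/N\to\ba\in\ker D$, also $\bm y/N\to\ba$. So $\ba':=\bm y/\sum_iy_i$ is eventually a weighting of the bundle. Let $\Gamma:=\|\bm m-N\ba'\|_1$. Then $\Gamma\leq2\|\bm m-\bm y\|_1$, so $D(\bm m)\geq2\kappa\Gamma^2$ for some constant $\kappa>0$.

We first bound crudely the number of ways to choose a frame with this bundle and a colouring that follows it.
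\begin{itemize}
\item The classes can be chosen in $\prod_i\tau_i^{m_i}\leq\lambda^N2^{O(\Gamma)}$ ways.
\item The edges between large parts can be coloured in $2^{(QN^2-D(\bm m))/2}$ ways.
\item For each $v\in S$ there are $O(1)$ choices of $\phi_v$. By~\eqref{eq:ext} for $\ba'$, its edges to the large parts can then be coloured in at most $2^{QN+O(\Gamma)}$ ways.
\item There are at most $s^{a^2}$ colourings of $G[S]$.
\end{itemize}
The product of these is at most
\begin{equation}\label{eq:crude}
\Lambda(n)\,2^{-\kappa\Gamma^2+O((a+1)(\Gamma+a))}.
\end{equation}
If $\Gamma/(a+1)\to\infty$, then $|\mathcal G|=o(\Lambda(n))$ and we are done. So we may assume that $\Gamma=O(a+1)$.

\medskip\noindent\textbf{Case 1:} \emph{$a$ is constant.} This includes the base case $r=p$.

Here $\Gamma=O(1)$, and $|\mathcal G|=O(\Lambda(n))$ by~\eqref{eq:crude}. Let $\chi\in\mathcal G$. Lemma~\ref{lem:lift}, with $Y=\emptyset$ and $\mathcal C$ the partition into singletons, shows that $\chi$ is $(a+|T|)$-perfect. By Lemma~\ref{lem:recover}, (P2) holds with $\bb:=\ba'$ and with $\theta$ any transversal of the bundle.

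\medskip\noindent\textbf{Case 2:} \emph{$a\to\infty$.}

Let $K$ be a large integer constant. Put $t:=N-Ka$ and $n':=n-t=(K+1)a$. Let $\mathcal U$ be the set of $\bm u\in\mathbb Z^r$ with $\sum_iu_i=t$ and $|u_i-t\alpha_i'|<1$ for all $i$. It has at most $2^r$ elements, and its convex hull contains $t\ba'$.

For $\bm u\in\mathcal U$, let $G^{\bm u}$ be obtained from $G$ by deleting $u_i$ vertices from each $V_i$. It has $n'$ vertices. If $K$ is large enough, then
\[
m_i-u_i\geq Ka\alpha_i'-\Gamma-1\geq a.
\]
Also, some part inside $S$ has at least $a/R$ vertices. List $\mathcal U$ as $2^r$ vectors, allowing repetitions, and pass to a subsequence. The graphs $G^{\bm u}$ then form $2^r$ convergent sequences. Each has the same unbounded parts as $G$, and its large parts include the remainders of $V_1,\dots,V_r$ and at least one more part. So we may assume that the conclusion of the proposition holds for all of them, with a constant $B'$.

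Given a frame, consider a set $Y$ with $u_i$ vertices in each $V_i$. The number of ways to colour the edges meeting $Y$, following the frame, is $2^{E(\bm u)}$, where
\[
E(\bm u):=\tfrac12\big(QN^2-D(\bm m)\big)-\tfrac12\big(Q(N-t)^2-D(\bm m-\bm u)\big)+\sum_{v\in S}\sum_iu_i\log|\phi_v(T_i)|.
\]
Regard $E$ as a function of a real vector. We have $D(\bm m-t\ba')=D(\bm m)$, so~\eqref{eq:ext} gives
\[
E(t\ba')\leq\tfrac12Q\big(N^2-(N-t)^2\big)+Qat=\tfrac12Q(n^2-n'^2).
\]
The function $E$ is quadratic, with bounded second derivatives. Averaging over a distribution on $\mathcal U$ with mean $t\ba'$ shows that some $\bm u\in\mathcal U$ satisfies
\begin{equation}\label{eq:round}
E(\bm u)\leq\tfrac12Q(n^2-n'^2)+O(1).
\end{equation}
Assign such a vector to each $\chi\in\mathcal G$, and let $\mathcal G_{\bm u}$ be the set of colourings that are assigned $\bm u$.

\begin{claim}\label{cl:shrink}
For every $\mathcal H\subseteq\mathcal G_{\bm u}$ there is a set $Y$, with $u_i$ vertices in each $V_i$, such that the following holds. The members of $\mathcal H$ whose restriction to $G-Y$ is $\delta_0$-generic for the restricted frame have $\Omega\big(|\mathcal H|\Lambda(n')/\Lambda(n)\big)$ distinct restrictions.
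\end{claim}

\begin{proof}[Proof of Claim]
Fix $\chi\in\mathcal H$, and choose the sets $Y\cap V_i$ uniformly and independently. Condition on the choices outside $V_i$. This leaves $O(a^R)$ instances of~\eqref{eq:generic} to check in $V_i\setminus Y$. Since $\chi$ is $(\delta_0/2)$-generic and $|V_i\setminus Y|\geq a$, the hypergeometric Chernoff bound shows that each fails with probability $2^{-\Omega(a)}$. So for some $Y$, at least half of $\mathcal H$ have a $\delta_0$-generic restriction.

By Lemma~\ref{lem:recover}, such a restriction leaves $O(1)$ possibilities for the restricted frame, which includes all the maps $\phi_v$ with $v\in S$. The types of the vertices in $Y$ can be chosen in $\prod_i\tau_i^{u_i}=O(\lambda^t)$ ways. The edges meeting $Y$ can then be coloured in $2^{E(\bm u)}$ ways. By~\eqref{eq:round}, each restriction therefore comes from $O(\Lambda(n)/\Lambda(n'))$ members of $\mathcal H$.
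\end{proof}

We have $G-Y\cong G^{\bm u}$ and $F(G^{\bm u})\leq B'\Lambda(n')$. Taking $\mathcal H=\mathcal G_{\bm u}$ gives $|\mathcal G_{\bm u}|=O(\Lambda(n))$.

Next suppose that $\chi\in\mathcal G_{\bm u}$ has a $\delta_0$-generic restriction $\chi'$ which satisfies (P1) and (P2) with the constant $B'$. By Lemma~\ref{lem:lift}, $\chi$ is $(B'+|T|)$-perfect. Let $(\theta,\bb')$ be given by (P2) for $\chi'$. By Lemma~\ref{lem:recover}, both $\chi$ and $\chi'$ have multiplicity $d_{ij}$ on the pair $ij$, for all distinct $i,j\leq r$. So $|\theta(ij)|=d_{ij}$ for these pairs.

Extend $\ba'$ by zeros. Then $D_\theta(\ba')=0$. By Lemma~\ref{lem:opt}(iii), both $\ba'$ and $\bb'$ lie in $\ker D_\theta$. Hence so does the positive probability vector
\[
\bb:=(n'\bb'+t\ba')/n.
\]
So $(\theta,\bb)$ is an optimal solution, and $\big||V_i|-\beta_in\big|\leq B'+1$ for every unbounded part. Thus $\chi$ satisfies (P1) and (P2) with $B:=B'+|T|$.

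Finally, let $\mathcal H$ be the set of $\chi\in\mathcal G_{\bm u}$ that fail (P1) or (P2) with this $B$. Their generic restrictions fail (P1) or (P2) with $B'$, so there are $o(\Lambda(n'))$ such restrictions. Claim~\ref{cl:shrink} now gives $|\mathcal H|=o(\Lambda(n))$. Summing over $\bm u$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:order} and~\ref{thm:structure}, for any Ramsey family]
The lower bound on $F(n)$ is Lemma~\ref{lem:lower}. If $F(n)/\Lambda(n)$ were unbounded, Lemma~\ref{lem:symm} would give a convergent sequence with $F(G)/\Lambda(n)\to\infty$. This contradicts Proposition~\ref{prop:main}.

Suppose that Theorem~\ref{thm:structure} fails for some $\eps$. Take a counterexample for each $B=1,2,\dots$, and pass to a convergent subsequence. These graphs have $F(G)\geq\eps F(n)=\Omega(\Lambda(n))$. By Proposition~\ref{prop:main}, along a further subsequence all but $o(F(G))$ valid colourings satisfy (P1) and (P2) with one fixed constant. The parts that are not unbounded have constant total size. So the late members of this subsequence are not counterexamples, a contradiction.
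\end{proof}

The next statement plays the role of the perfect colouring problem of~\cite{PS2}.

\begin{corollary}\label{cor:formula}
For a convergent sequence in which $|S|$ is constant, and with $m_i:=|V_i|$,
\[
F(G)=\sum\ \prod_i\frac{\tau_i^{m_i}}{\tau_i!}\ \prod_{i<j}d_{ij}^{m_im_j}\ \prod_{v\in S}\prod_i|\phi_v(T_i)|^{m_i}+o(\Lambda(n)).
\]
The sum is finite. It runs over all choices of a bundle with weighting $\ba$ on sets $T_i=\{i\}\times[\tau_i]$, even extensions $\phi_v$ for $v\in S$, and a colouring of $G[S]$, which together form a valid pattern on $T\cup S$.
\end{corollary}

\begin{proof}
Apart from the factorials, each term counts the ways to choose the classes $U_x$ and the colours of the edges outside $S$, following the frame. Each term is $O(\Lambda(n))$ by~\eqref{eq:crude}. The resulting colourings are valid. As in Lemma~\ref{lem:lower}, all but an $o(1)$ proportion of the choices are $\delta_0$-generic.

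Conversely, by Corollary~\ref{cor:large}, all but $o(\Lambda(n))$ valid colourings are $\delta_0$-generic for a frame with weighting $\ba$. By Lemma~\ref{lem:lift}, with $Y=\emptyset$ and singletons, the pattern of such a colouring on $T\cup S$ is valid. By Lemma~\ref{lem:recover} it arises from exactly $\prod_i\tau_i!$ choices.
\end{proof}

\section{The value of $\lambda$}\label{sec:lambda}

\subsection{The proof of Theorem~\ref{thm:lambda}}

We return to monochromatic cliques. The \emph{colour graphs} of a pattern $\phi$ are the graphs $\{ij:c\in\phi(ij)\}$.

\begin{lemma}\label{lem:partite}
If $s\leq3$, then in every solution of Problem $Q^*$ every colour graph is complete multipartite.
\end{lemma}

The operation in the proof is the one in Erd\H{o}s's proof of Tur\'an's theorem~\cite{E70}. The accounting by triples is familiar from the pivot algorithm of Ailon, Charikar and Newman~\cite{ACN}.

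\begin{proof}
For $s=2$ both colour graphs are complete. Let $s=3$, and let $H$ be the graph of colour $c$ in a solution $(\phi,\ba)$ on $[r]$. For $v\in[r]$, obtain $H_v$ from $H$ by deleting all edges inside $[r]\setminus N_H(v)$ and adding all pairs between this set and $N_H(v)$. Since $H[N_H(v)]$ is $K_{k_c-1}$-free, $H_v$ is $K_{k_c}$-free. Let $\phi^v$ be the valid pattern in which $H_v$ replaces $H$.

Deleting $c$ from a pair lowers $\log^+|\phi(ij)|$ by at most $1$. Adding $c$ raises it by $\log\frac32$, since the pair had exactly two colours. A pair $xy$ is changed in $H_v$ exactly when $v,x,y$ are distinct and span exactly one edge of $H$. Each such triple accounts for one deletion, when $v$ is its isolated vertex, and for two additions. Summing over these triples,
\[
0\geq\sum_v\alpha_v\big(q(\phi^v,\ba)-Q\big)\geq2\Big(2\log\frac32-1\Big)\sum_{\{x,y,z\}}\alpha_x\alpha_y\alpha_z.
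\]
As $2\log\frac32>1$, there are no such triples. So $H$ is complete multipartite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Suppose that $\lambda>1$. By~\eqref{eq:crit}, Problem $Q^*$ has distinct solutions $(\phi,\ba)$ and $(\phi',\ba)$ on $[r]$ which agree on $[r-1]$. Add to $\phi$ a vertex $v$ with $\phi(vi):=\phi'(ri)$ for $i<r$ and $\phi(vr):=\emptyset$. The pattern stays valid, and $\sum_i\alpha_i\log^+|\phi(vi)|=Q$.

Suppose first that $\bm k$ has the extension property, and let $j$ be the vertex it provides. If $j\neq r$, then $\phi(jr)=\phi(vr)=\emptyset$, which is false. So $j=r$, and then $\phi=\phi'$, a contradiction.

Now let $s\leq3$. By Lemma~\ref{lem:bundle}(i), $|\phi(ri)|=|\phi(vi)|$ for all $i<r$. So there are at least two colours in which $r$ and $v$ have different neighbourhoods. Let $c$ be such a colour. Neither neighbourhood contains the other, since otherwise we could improve one of the two solutions by using the larger one.

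By Lemma~\ref{lem:partite}, the graph of colour $c$ on $[r-1]$ is complete multipartite, and each of the two neighbourhoods is either $[r-1]$ or the complement of a part. So they are the complements of two different parts. We can therefore add $c$ to $\phi(vr)$ without increasing the number of parts in colour $c$. Doing this for two colours gives a valid pattern with $q_v=Q+\alpha_r$. This contradicts Lemma~\ref{lem:opt}(ii).

Finally, by Lemma~\ref{lem:partite} we can label each vertex $i$ of a solution by the word in $\prod_c[k_c-1]$ that lists its parts in the colour graphs. Then $|\phi(ij)|$ is the Hamming distance between the labels. Conversely, joining two words by the set of coordinates in which they differ gives a valid pattern. This proves the formula for $Q$.
\end{proof}

\subsection{A family with $\lambda>1$}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first assertion was proved in Section~\ref{sec:small}. For the second, take $84$ colours, divided into three blocks of size $28$. Forbid every coloured $K_4$, and every coloured triangle except those with one edge from each block.

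A pattern on two vertices has value at most $\frac12\log84$. In a valid pattern on three vertices with non-empty sets, the three sets lie in different blocks. Since $28^4>84^3$, we get $Q=\frac23\log28$. The optimal solutions are the uniformly weighted triangles carrying the three blocks in some order.

In a bundle, fix $y\in T_2$ and $z\in T_3$. For $x\in T_1$, the pair $(\phi(xy),\phi(xz))$ is one of the two orderings of the blocks other than $\phi(yz)$. By Lemma~\ref{lem:bundle}(ii), distinct $x$ give distinct orderings. So $\tau_1\leq2$, and $\tau_1=2$ is possible.

Suppose that $T_1=\{x,x'\}$. Then $\phi(xy)=\phi(x'z)$ and $\phi(x'y)=\phi(xz)$ for all $y\in T_2$ and $z\in T_3$. So none of these sets, and hence no $\phi(yz)$, depends on $y$ or $z$. By (B2), $\tau_2=\tau_3=1$. By symmetry between the three positions, $\lambda=2^{1/3}$.
\end{proof}

For this family, Theorem~\ref{thm:general} gives $F(n;\cX)=\Theta(2^{n/3}\,28^{n^2/3})$.

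\section{Concluding remarks}\label{sec:conclude}

\subsection{The linear term}

We know of no sequence $\bm k$ with $\lambda(\bm k)>1$. The proof of Theorem~\ref{thm:lambda} shows, for any number of colours, that $\lambda(\bm k)=1$ if all colour graphs in all solutions of Problem $Q^*$ are complete multipartite.

\begin{conjecture}
For every $\bm k$ we have $\lambda(\bm k)=1$. Equivalently, $F(n;\bm k)=\Theta(2^{Q(\bm k)n^2/2})$.
\end{conjecture}

By~\eqref{eq:crit}, this is now purely a question about the finite problem. The example above shows that a proof must use the fact that the forbidden cliques are monochromatic.

\subsection{The bounded factor}

Our arguments use compactness, so they give no explicit value for $B$ or for the constants in Theorem~\ref{thm:order}. The bounded parts allowed by Theorem~\ref{thm:structure} can affect these constants in unexpected ways. For example, it was suggested in~\cite{PS2} that $T_4(n)$ is extremal for $(5,3)$, with $F(n;5,3)=(3+o(1))2^{t_2(n)}$. This value is too small.

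Let $n$ be even, and let $G$ have parts of sizes $\frac n2-2,\frac n2-2,2,2$, so that $G$ is $K_5$-free. Place the two large parts on opposite sides of a cut, and place the other four vertices in any of the $16$ possible ways. Use colour $2$ on an arbitrary set of edges of the cut, and colour $1$ elsewhere. Two of these cuts have $t_2(n)$ edges, twelve have $t_2(n)-2$ edges, and two have $t_2(n)-4$ edges. A colouring arises from two different cuts only if one of the four vertices sends no edge of colour $2$ to the large parts. Hence
\[
F(n;5,3)\geq\Big(2+\frac{12}4+\frac2{16}-o(1)\Big)2^{t_2(n)}=\Big(\frac{41}8-o(1)\Big)2^{t_2(n)}.
\]
It would be interesting to have an explicit bound on the number of exceptional vertices, even for two colours.

\begin{thebibliography}{99}

\bibitem{ACN} N. Ailon, M. Charikar and A. Newman, Aggregating inconsistent information: ranking and clustering, \emph{J. ACM} \textbf{55} (2008), Article 23.

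\bibitem{ABKS} N. Alon, J. Balogh, P. Keevash and B. Sudakov, The number of edge colorings with no monochromatic cliques, \emph{J. London Math. Soc.} \textbf{70} (2004), 273--288.

\bibitem{BHS} F. S. Benevides, C. Hoppen and R. M. Sampaio, Edge-colorings of graphs avoiding complete graphs with a prescribed coloring, arXiv:1605.08013.

\bibitem{Bo} F. Botler, J. Corsten, A. Dankovics, N. Frankl, H. H\`an, A. Jim\'enez and J. Skokan, Maximum number of triangle-free edge colourings with five and six colours, \emph{Acta Math. Univ. Comenianae} \textbf{88} (2019), 495--499.

\bibitem{E70} P. Erd\H{o}s, On the graph theorem of Tur\'an (in Hungarian), \emph{Mat. Lapok} \textbf{21} (1970), 249--251.

\bibitem{E74} P. Erd\H{o}s, Some new applications of probability methods to combinatorial analysis and graph theory, \emph{Congressus Numerantium} \textbf{X} (1974), 39--51.

\bibitem{GPPS} P. Gupta, Y. Pehova, E. Powierski and K. Staden, A framework for the generalised Erd\H{o}s--Rothschild problem and a resolution of the dichromatic triangle case, arXiv:2502.12291.

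\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{PS1} O. Pikhurko and K. Staden, Stability for the Erd\H{o}s--Rothschild problem, arXiv:2105.09991.

\bibitem{PS2} O. Pikhurko and K. Staden, Exact solutions to the Erd\H{o}s--Rothschild problem, arXiv:2108.12789.

\bibitem{PSY} O. Pikhurko, K. Staden and Z. B. Yilma, The Erd\H{o}s--Rothschild problem on edge-colourings with forbidden monochromatic cliques, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{163} (2017), 341--356.

\bibitem{PY} O. Pikhurko and Z. B. Yilma, The maximum number of $K_3$-free and $K_4$-free edge 4-colorings, \emph{J. London Math. Soc.} \textbf{85} (2012), 593--615.

\bibitem{Y} R. Yuster, The number of edge colorings with no monochromatic triangle, \emph{J. Graph Theory} \textbf{21} (1996), 441--452.

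\end{thebibliography}

\end{document}
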